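\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Indecomposable limits of split rank two bundles\\
on hypersurfaces in the projective fourspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\II{\mathcal I}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\XX{\mathcal X}
\def\YY{\mathcal Y}
\def\H{\mathrm H}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}

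In this paper we show that, over the complex numbers, a direct sum of two line bundles on a smooth hypersurface in $\P^4$ can specialize to an indecomposable vector bundle. This happens on the Fermat threefold of every degree $d\geq 3$, and on every smooth cubic threefold which has a triple line as a plane section. It also happens on the double cover of $\P^3$ branched along any smooth quartic surface containing a line.

Such families are of interest because of a question of Peskine and Koll\'ar \cite[p.~278]{bc}: is a smooth limit of complete intersection curves in $\P^3$ again a complete intersection? In terms of bundles, is a limit of split rank two bundles on $\P^3$ again split? Mohan Kumar \cite{mk1} showed that the answer is no in positive characteristic. In characteristic zero the question is open. It was studied by Ellia and Hartshorne \cite{eh}, and Shrawan Kumar \cite{sk} related it to morphisms into the affine Grassmannian of $\SL_2$.

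The same question can be asked on every smooth hypersurface in $\P^4$. We answer it negatively for hypersurfaces of each degree $d\geq 3$. As far as we know, these are the first examples on smooth threefold hypersurfaces in characteristic zero. We do not settle the degrees $1$ and $2$; in particular the original question on $\P^3$ remains open.

As a consequence we obtain smooth curves in $\P^4$ and smooth surfaces in $\P^5$ which are limits of complete intersections but are not projectively normal. In codimension three it is classical that a smooth limit need not be a complete intersection, the trigonal canonical curves of genus five being an example. Those curves, however, are still projectively normal.

Our bundles are elementary modifications along a thickened divisor. This is the method by which Mohan Kumar \cite{mk2} and Mohan Kumar, Peterson and Rao \cite{kpr} constructed bundles of low rank. In rank two they use the Frobenius morphism. We use instead an equation
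\[
xb-ya=U_m,
\]
where $U_m$ is a Chebyshev polynomial of the second kind. On the hypersurface in $\A^7$ with this equation we write down a $2\times 2$ matrix with determinant $t^{m+1}w^{m+1}$. In \S\ref{matrix} we prove that this factorization of the determinant lifts to a factorization of the matrix near every point other than the origin. The first factors then glue to a rank two bundle. In \S\ref{degeneration} we pull this bundle back, taking $t$ as the parameter of the family.

\section{Preliminaries}

We collect here the elementary facts on polynomials, matrices and zero loci which enter the construction.

\subsection{Notation and Chebyshev polynomials}

Unless we say otherwise, the ground field is $\C$. We write
\begin{itemize}
\item[-] $\A^1$ for the affine line with coordinate $t$;
\item[-] $X_t$ for the fibres of a family $\XX\to\A^1$, and $\EE_t$ for the restriction to $X_t$ of a bundle $\EE$ on $\XX$;
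\item[-] $G^{\top}$ and $\adj(G)$ for the transpose and the adjugate of a matrix $G$.
\end{itemize}
Define $U_j\in\Z[z,t,w]$ by
\[
U_{-1}=0,\qquad U_0=1,\qquad U_{j+1}=zU_j-tw\,U_{j-1}.
\]
Thus $U_j$ is a polynomial in $z$ and $tw$. It is monic of degree $j$ in $z$ and congruent to $z^j$ modulo $tw$. It is homogeneous of degree $j$ when $z,t,w$ have degrees $1,0,2$.

\begin{lem}\label{chebyshev}
Let $j\geq 0$.
\begin{enumerate}
\item[(a)] If $z=\lambda+\mu$ and $tw=\lambda\mu$ in some $\Z[z,t,w]$-algebra, then $U_j-\mu U_{j-1}=\lambda^j$ in that algebra.
\item[(b)] $U_j^2-zU_jU_{j-1}+tw\,U_{j-1}^2=(tw)^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Both formulas hold for $j=0$. The recursion gives
\[
U_{j+1}-\mu U_j=\lambda(U_j-\mu U_{j-1})
\]
and
\[
U_{j+1}(U_{j+1}-zU_j)+tw\,U_j^2
=tw\,(U_j^2-zU_jU_{j-1}+tw\,U_{j-1}^2),
\]
so they follow by induction.
\end{proof}

\subsection{Factorizations of matrices}

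Let $Z$ be a scheme and let $f,g$ be regular functions on $Z$. Assume that $f$ is a non-zero divisor on $\OO_Z$, and that $g$ is a non-zero divisor on $\OO_Z/f\OO_Z$.

\begin{df}
A $2\times2$ matrix $G$ of regular functions on $Z$ \emph{factors locally with type $(f,g)$} if every point has a neighbourhood on which
\[
G=G_1G_2,\qquad \det G_1=f,\qquad \det G_2=g,
\]
for some matrices $G_1,G_2$ of regular functions.
\end{df}

The local factors are not unique, but the image of the first one is:

\begin{prop}\label{glue}
Suppose that $G$ factors locally with type $(f,g)$. Then
\[
\FF=\{\,v\in\OO_Z^2 \mid \adj(G)\,v\in f\OO_Z^2\,\}
\]
is locally free of rank two. For every local factorization $G=G_1G_2$ of this type, the columns of $G_1$ form a basis of $\FF$.
\end{prop}

\begin{proof}
We have $\adj(G)=\adj(G_2)\adj(G_1)$. If $v=G_1v'$, then $\adj(G)v=f\adj(G_2)v'$, so $v$ lies in $\FF$. Conversely, let $v$ be a local section of $\FF$. Multiplying $\adj(G)v$ by $G_2$ gives $g\adj(G_1)v\in f\OO_Z^2$. Hence $\adj(G_1)v=fv'$ for some $v'$. Multiplying by $G_1$ and cancelling $f$, we get $v=G_1v'$. Finally, $G_1$ is injective because its determinant is a non-zero divisor.
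\end{proof}

\subsection{Zero loci in a family}

The passage from bundles to subvarieties is standard. We include the proofs, since one of our families has a singular special fibre.

\begin{lem}\label{lift}
Let $\XX\to\A^1$ be flat and projective, and let $\EE$ be a vector bundle on $\XX$ with $\H^1(X_0,\EE_0)=0$. Then every section of $\EE_0$ extends to a section of $\EE$ over a neighbourhood of $0\in\A^1$.
\end{lem}

\begin{proof}
The $\C[t]$-module $M=\H^1(\XX,\EE)$ is finitely generated. The exact sequence
\[
0\longrightarrow\EE\stackrel{t}{\longrightarrow}\EE\longrightarrow\EE_0\longrightarrow0
\]
shows that $M/tM=0$, so $M$ vanishes near $t=0$. The same sequence now gives the assertion.
\end{proof}

\begin{prop}\label{zeros}
Let $N\geq4$, and let $\XX\subset\P^N\times\A^1$ be a flat family of hypersurfaces of degree $d$ such that $X_0$ has at most isolated singularities. Let $\EE$ be a rank two bundle on $\XX$ with
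\[
\det\EE\simeq\OO(\alpha+\beta),\qquad
\EE_t\simeq\OO(\alpha)\oplus\OO(\beta)\ \text{ for }t\neq0,\qquad
\H^1(\EE_0^\vee)\neq0 .
\]
Then for every sufficiently large $n$ there is a smooth family $\YY$ of subvarieties of $\P^N$, over a neighbourhood of $0\in\A^1$, such that
\begin{enumerate}
\item[(a)] $Y_t$ is a complete intersection of type $(d,n+\alpha,n+\beta)$ for $t\neq0$;
\item[(b)] the map $\H^0(\OO_{\P^N}(n))\to\H^0(\OO_{Y_0}(n))$ is not surjective.
\end{enumerate}
\end{prop}

\begin{proof}
For large $n$ the bundle $\EE_0(n)$ is globally generated and $\H^1(\EE_0(n))=0$. By Bertini's theorem, the zero scheme $Y_0$ of a general section avoids the singular points of $X_0$ and is smooth of codimension two in $X_0$. Extend the section by Lemma \ref{lift}, and let $\YY$ be the zero scheme of the extension. By the Jacobian criterion $\YY$ is smooth over $\A^1$ along $Y_0$. By properness we may shrink the base so that $\YY$ is smooth over it, with fibres of codimension two in $X_t$. This gives (a).

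For (b) consider the twisted Koszul complex on $X_0$:
\[
0\longrightarrow\OO_{X_0}(-n-\alpha-\beta)\longrightarrow\EE_0^\vee
\longrightarrow\II_{Y_0,X_0}(n)\longrightarrow0 .
\]
Since $\H^1(\OO_{X_0}(j))=0$ for all $j$, the non-zero group $\H^1(\EE_0^\vee)$ injects into $\H^1(\II_{Y_0,X_0}(n))$. For the same reason the latter group is the cokernel of $\H^0(\OO_{X_0}(n))\to\H^0(\OO_{Y_0}(n))$.
\end{proof}

\section{A matrix construction}\label{matrix}

In this section the ground field $K$ is arbitrary. Fix an integer $m\geq2$, put $k=m+1$, and let
\[
R=K[x,y,a,b,z,t,w]/(xb-ya-U_m).
\]
We denote by $V$ the complement of the origin in $\Spec R$. Set $c=-tw\,U_{m-1}$ and
\begin{equation}\label{G}
G=\begin{pmatrix}
wx^2+zxa+ta^2 & wxy+zxb+tab+c\\
wxy+zya+tab-c & wy^2+zyb+tb^2
\end{pmatrix}.
\end{equation}

\begin{thm}\label{universal}
On $V$ the matrix $G$ factors locally with type $(t^k,w^k)$. Consequently
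\[
\FF=\{\,v\in\OO_V^2\mid \adj(G)\,v\in t^k\OO_V^2\,\}
\]
is a rank two vector bundle on $V$. In suitable local bases its inclusion into $\OO_V^2$ is a matrix $G_1$ with $\det G_1=t^k$ such that $G=G_1G_2$.
\end{thm}

\begin{proof}
The equation of $R$ is, up to sign, monic in $z$. So $R$ is free over $K[x,y,a,b,t,w]$, and $t^k,w^k$ is a regular sequence. By Proposition \ref{glue} it is enough to prove the first assertion.

We begin with the determinant. Put
\[
M=\begin{pmatrix}x&a\\ y&b\end{pmatrix},\qquad
B=M\begin{pmatrix}w&z\\0&t\end{pmatrix}M^{\top},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $\det M=U_m$ and
\begin{equation}\label{shape}
G=B+cJ .
\end{equation}
Since $\det B=tw\,U_m^2$ and $B_{12}-B_{21}=zU_m$, Lemma \ref{chebyshev}(b) gives
\begin{equation}\label{det}
\begin{aligned}
\det G&=tw\,U_m^2+c\,zU_m+c^2\\
&=tw\,(U_m^2-zU_mU_{m-1}+tw\,U_{m-1}^2)=t^kw^k .
\end{aligned}
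\end{equation}

Next we factor one specialization of $G$.

\begin{lem}\label{special}
Let $A=\Z[\eta,z,t,w]$ be a polynomial ring, and let $G'=(g_{ij})$ be the matrix over $A$ obtained from \eqref{G} by substituting $(x,y,a,b)=(U_m,\eta,0,1)$. Then $G'=G_1'G_2'$ over $A$, with $\det G_1'=t^k$ and $\det G_2'=w^k$.
\end{lem}

\begin{proof}
The substitution respects the relation $xb-ya=U_m$, so the computation \eqref{det} gives $\det G'=t^kw^k$. The second column of $G'$ has the entries
\[
g_{12}=U_{m+1}+w\eta\,U_m,\qquad g_{22}=t+z\eta+w\eta^2 .
\]
Put $\lambda=z+w\eta$ and $\mu=-w\eta$. In $A/(g_{22})$ we have
\[
t=-\eta\lambda,\qquad z=\lambda+\mu,\qquad tw=\lambda\mu .
\]
By Lemma \ref{chebyshev}(a), the class of $g_{12}$ in this ring is $\lambda^k$. Hence
\begin{equation}\label{bezout}
t^k=p\,g_{12}+r\,g_{22}
\end{equation}
with $p=(-\eta)^k$ and some $r\in A$. Let $h=p\,g_{11}+r\,g_{21}$. From \eqref{bezout} we obtain
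\[
g_{22}\,h=p\det G'+(p\,g_{12}+r\,g_{22})\,g_{21}=t^k(p\,w^k+g_{21}).
\]
The prime element $t$ of $A$ does not divide $g_{22}$. Therefore $h=t^kh'$ for some $h'\in A$. Now set
\[
G_1'=\begin{pmatrix}r&g_{12}\\-p&g_{22}\end{pmatrix},\qquad
G_2'=\begin{pmatrix}w^k&0\\h'&1\end{pmatrix}.
\]
Then $\det G_1'=t^k$ by \eqref{bezout}, and
\[
\adj(G_1')\,G'=\begin{pmatrix}\det G'&0\\h&t^k\end{pmatrix}=t^kG_2' .
\]
Multiplying by $G_1'$ and cancelling $t^k$ proves the lemma.
\end{proof}

If $x,y,a,b,t,w$ all vanish at a point of $\Spec R$, then so does $z$. Hence every point of $V$ falls under one of the following three cases.

Suppose first that $t$ or $w$ is invertible. If $t$ is invertible, take $G_1=\operatorname{diag}(t^k,1)$ and $G_2=G_1^{-1}G$. If $w$ is invertible, take $G_2=\operatorname{diag}(w^k,1)$ and $G_1=GG_2^{-1}$.

Suppose next that $a$ or $b$ is invertible. Near the point we can choose a matrix $P$ of regular functions, of determinant one, with $P\,(a,b)^{\top}=(0,1)^{\top}$. As $\det M=U_m$, we have
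\[
PM=\begin{pmatrix}U_m&0\\ \eta&1\end{pmatrix}
\]
for some regular function $\eta$. Since $PJP^{\top}=J$, formula \eqref{shape} shows that $PGP^{\top}$ is the matrix $G'$ evaluated at this $\eta$. By Lemma \ref{special},
\[
G=(P^{-1}G_1')\,\bigl(G_2'(P^{\top})^{-1}\bigr)
\]
is a factorization of the required type.

Suppose finally that $x$ or $y$ is invertible. The substitution
\[
\theta:(x,y,a,b,z,t,w)\longmapsto(b,a,y,x,z,w,t)
\]
is an involution of $R$ which exchanges this case with the previous one. It fixes the off-diagonal entries of $G$ and interchanges the diagonal ones. In other words,
\[
\theta(G)=SG^{\top}S,\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A factorization $G=G_1G_2$ from the previous case therefore yields
\[
G=\bigl(S\,\theta(G_2)^{\top}S\bigr)\bigl(S\,\theta(G_1)^{\top}S\bigr).
\]
The two factors have determinants $\theta(w^k)=t^k$ and $\theta(t^k)=w^k$, as required.
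\end{proof}

\begin{rem}
For $m=2$ the equation is $xb-ya=z^2-tw$, so $V$ is the punctured cone over the smooth quadric fivefold. This quadric is known to carry indecomposable rank two bundles, the Cayley bundles studied by Ottaviani \cite{ott}. Nothing about them is used here.
\end{rem}

\section{The degenerations}\label{degeneration}

The bundle $\FF$ is trivial where $t\neq0$. To turn it into a family of bundles on projective varieties, we need a grading in which $t$ has degree zero and all other variables have positive degree. Choose positive integers $\alpha,\beta,e$ with
\begin{equation}\label{numerical}
\alpha+\beta=(m-1)e,
\end{equation}
and assign degrees as follows:
\begin{equation}\label{degrees}
\begin{array}{c|ccccccc}
 & x&y&a&b&z&t&w\\ \hline
\deg&\alpha&\beta&\alpha+e&\beta+e&e&0&2e
\end{array}
\end{equation}
Then $xb-ya-U_m$ is homogeneous of degree $me$. The entries of $G$ are homogeneous as well, of degrees
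\[
\begin{pmatrix}2\alpha+2e&\alpha+\beta+2e\\ \alpha+\beta+2e&2\beta+2e\end{pmatrix}.
\]
So $\FF$ is defined by a graded submodule of $R(\alpha)\oplus R(\beta)$.

\vspace{3mm}
\noindent
{\bf Construction:}\ \
Let $\XX\to\A^1$ be a flat projective family with a relatively ample line bundle $\OO(1)$. Suppose that we are given sections $x,y,a,b,z,w$ of the powers of $\OO(1)$ indicated in \eqref{degrees}, such that
\begin{itemize}
\item[-] $xb-ya=U_m$ on $\XX$;
\item[-] $x,y,a,b,w$ have no common zero on $X_0$.
\end{itemize}
Together with $t$, these sections define a $\C^*$-equivariant morphism from the $\C^*$-bundle of $\OO(1)$ to $V$. We pull back $\FF$ and its map to $\OO_V^2$ along this morphism, and descend to $\XX$. The result is a rank two vector bundle $\EE$ on $\XX$ with a map
\[
\iota:\EE\longrightarrow\LL=\OO(\alpha)\oplus\OO(\beta).
\]
By Theorem \ref{universal}, the map $\iota$ is locally given by a matrix $G_1$ with $\det G_1=t^k$ and $G=G_1G_2$. In particular
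\begin{equation}\label{general}
\det\EE\simeq\OO(\alpha+\beta),\qquad
\EE_t\simeq\OO(\alpha)\oplus\OO(\beta)\quad\text{for }t\neq0 .
\end{equation}
The next lemma distinguishes the special fibre from the others.

\begin{lem}\label{jump}
Assume in addition that $X_0$ is integral and Cohen--Macaulay, that $x=y=0$ has codimension two in $X_0$, and that $(wx+za,\,wy+zb)$ is not identically zero on $X_0$. Assume also that $\H^0(X_t,\OO(-j))=0$ for all $t$ and all $j>0$. Then
\[
\H^0(\EE_0^\vee)\neq0\qquad\text{and}\qquad\H^1(\EE_0^\vee)\neq0 .
\]
\end{lem}

\begin{proof}
Let $s=(x,y)^{\top}$, viewed as a section of $\LL_0$. On $X_0$ formula \eqref{G} becomes
\[
G=s\cdot(wx+za,\ wy+zb).
\]
At the generic point of $X_0$ this matrix is non-zero, and its image is spanned by $s$. Since $G=G_1G_2$ and $\det G_1=0$ on $X_0$, the image of $\iota_0$ at the generic point is also the line spanned by $s$.

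The cokernel of $s:\OO_{X_0}\to\LL_0$ is torsion free, because $x,y$ is locally a regular sequence along the zero locus of $s$. The map from $\EE_0$ to this cokernel vanishes generically, so it is zero. Thus $\iota_0=s\circ\varphi$ for a non-zero map $\varphi:\EE_0\to\OO_{X_0}$. This proves the first assertion.

Suppose that $\H^1(\EE_0^\vee)=0$. By Lemma \ref{lift}, $\varphi$ would extend to a section of $\EE^\vee$ over a neighbourhood of $t=0$. The set where this section does not vanish is open and meets $X_0$. By flatness it also meets some $X_t$ with $t\neq0$. This is impossible, since $\EE_t^\vee\simeq\OO(-\alpha)\oplus\OO(-\beta)$ has no sections.
\end{proof}

When $w=0$ we have $U_m=z^m$. The equation then does not involve $t$, so the family $\XX$ can be taken to be constant.

\begin{thm}\label{threefolds}
Let $X$ be a smooth projective threefold whose Picard group is generated by an ample line bundle $\OO(1)$. Let $m\geq2$, and let $\alpha,\beta,e$ be positive integers satisfying \eqref{numerical}. Suppose that there are non-zero sections $x,y,a,b,z$ of degrees $\alpha,\beta,\alpha+e,\beta+e,e$ such that $x,y,a,b$ have no common zero and
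\begin{equation}\label{relation}
xb-ya=z^m .
\end{equation}
Then there is a rank two vector bundle $\EE$ on $X\times\A^1$ such that $\EE_t\simeq\OO(\alpha)\oplus\OO(\beta)$ for every $t\neq0$, whereas $\EE_0$ is indecomposable and $\H^1(\EE_0^\vee)\neq0$.
\end{thm}

\begin{proof}
Apply the construction to $\XX=X\times\A^1$ with $w=0$. The locus $x=y=0$ contains no surface, since a surface would meet $a=b=0$. The other hypotheses of Lemma \ref{jump} are clear. By that lemma and \eqref{general}, it only remains to show that $\EE_0$ is indecomposable.

Suppose that $\EE_0\simeq\OO(i)\oplus\OO(j)$. Chern numbers are constant in the family, so $i+j=\alpha+\beta$ and $ij=\alpha\beta$. Hence $\{i,j\}=\{\alpha,\beta\}$. Then $\H^0(\EE_0^\vee)=0$, which contradicts Lemma \ref{jump}.
\end{proof}

\begin{ex}\label{examples}
In each of the following cases $\Pic X=\Z\cdot\OO(1)$ by the Lefschetz theorem. Moreover \eqref{relation} is the defining equation of $X$, so a common zero of $x,y,a,b$ would be a singular point of $X$. Thus Theorem \ref{threefolds} applies.

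\noindent
(i) Let $X$ be the Fermat threefold $x_0^d+\dots+x_4^d=0$ with $d\geq3$. Take $m=d$ and $e=1$, and let $\alpha,\beta\geq1$ satisfy $\alpha+\beta=d-1$. Binary forms split into linear factors, so we can write
\[
x_0^d+x_1^d=xb,\qquad x_2^d+x_3^d=-ya
\]
with $\deg x=\alpha$ and $\deg y=\beta$. Then $\deg a=\alpha+1$ and $\deg b=\beta+1$. With $z=\zeta x_4$, where $\zeta^d=-1$, the equation of $X$ is $xb-ya=z^d$.

\noindent
(ii) Let $X$ be a smooth cubic threefold which meets a plane $x=y=0$ in a triple line. Its equation has the form $xb-ya=z^3$, with $z$ linear and $a,b$ quadratic. Here $m=3$ and $\alpha=\beta=e=1$. After a twist, the trivial rank two bundle on $X$ specializes to an indecomposable one.

\noindent
(iii) A smooth quartic surface in $\P^3$ containing a line $x=y=0$ has an equation $xb-ya=0$ with cubics $a,b$. Let $X$ be the double cover $z^2=xb-ya$. Here $m=e=2$ and $\alpha=\beta=1$. Again the trivial bundle specializes to an indecomposable one.
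\end{ex}

We now pass to subvarieties. The variable $w$ allows us to treat surfaces as well as curves.

\begin{thm}\label{limits}
Let $d\geq3$, and let $\alpha,\beta\geq1$ satisfy $\alpha+\beta=d-1$. For every sufficiently large $n$ there exist a smooth family of curves in $\P^4$ and a smooth family of surfaces in $\P^5$ whose general members are complete intersections of type $(d,n+\alpha,n+\beta)$, and whose special members are not projectively normal.
\end{thm}

\begin{proof}
For curves, apply Proposition \ref{zeros} to the bundle which Theorem \ref{threefolds} provides on the Fermat threefold $X$ of Example \ref{examples}(i).

For surfaces, keep the forms $x,y,a,b,z$ of that example and regard them as forms on $\P^5$, with one more coordinate $x_5$. Put $w=x_5^2$, and let $\XX\subset\P^5\times\A^1$ be defined by
\[
xb-ya=U_d .
\]
The coefficient of $x_4^d$ in this equation is a non-zero constant. So $\XX$ is a flat family of hypersurfaces of degree $d$. Its special fibre $X_0$ is the cone over $X$, which is integral and is singular only at the vertex. At the vertex $w\neq0$, and at every other point of $X_0$ one of $x,y,a,b$ is non-zero. The construction therefore gives a bundle $\EE$ on $\XX$ satisfying \eqref{general}.

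The locus $x=y=0$ in $X_0$ is a cone over a curve, so it has codimension two. The pair $(wx+za,\,wy+zb)$ restricts to $(za,zb)\neq0$ on the hyperplane section $x_5=0$. Hence $\H^1(\EE_0^\vee)\neq0$ by Lemma \ref{jump}, and Proposition \ref{zeros} applies with $N=5$.
\end{proof}

\begin{rem}
Let $d\geq3$ be odd, and take $\alpha=\beta$ in Example \ref{examples}(i). Then $k=d+1$ is even, and $t^{-k/2}\EE(-\alpha)$ is a family of lattices in $\C((t))^2$ with trivial determinant, parametrized by $X$. It defines a morphism from the Fermat threefold to the affine Grassmannian of $\SL_2$. This morphism is not constant, because $\EE_0(-\alpha)$ is not trivial. For $\P^3$ the existence of such a morphism is the problem considered in \cite{sk}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{threefolds} works over any algebraically closed field. In characteristic $p$ the relation \eqref{relation} can be satisfied on $\P^3$ itself. Indeed, let
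\[
x'=x_0^{p-1},\qquad y'=x_1^{p-1},\qquad a'=x_2^{p+1},\qquad b'=x_3^{p+1},
\]
let $x,y,a,b$ be their $p$-th powers, and put $z=x'b'-y'a'$. Then the hypotheses hold with $m=p$, $e=2p$ and $\alpha=\beta=p(p-1)$. This recovers the negative answer of Mohan Kumar \cite{mk1} for bundles on $\P^3$ in positive characteristic.

Over $\C$ we have to adjoin an $m$-th root of $xb-ya$. Example \ref{examples}(iii) shows that a single square root is enough. We have not been able to remove it, and so our results do not decide the question of Peskine and Koll\'ar on complex projective threespace.
\end{rem}

\end{document}
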